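\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\depth}{depth}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\findcover}{\texttt{Find-Cover}}
\newcommand{\dividepiece}{\texttt{Divide-Piece}}
\newcommand{\reconstruct}{\texttt{Reconstruct}}

\begin{document}

\title{Near-Linear Reconstruction of Minor-Free Graphs\\ from Distance Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the graph reconstruction problem, an algorithm knows the $n$ vertices of a connected bounded-degree graph and has to find its edges by asking for distances between vertices. Mathieu and Zhou (ICALP 2013) solved the problem with $\tilde O(n^{3/2})$ queries in general and with $\tilde O(n)$ queries for outerplanar graphs. It has been open since then whether a near-linear number of queries always suffices. The general bound was recently lowered to $n^{4/3+o(1)}$, but to our knowledge no near-linear bound was known even for planar graphs or for graphs of bounded treewidth.

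We settle the question for all graphs that exclude a fixed minor, and more generally a fixed induced minor. Our algorithm reconstructs them with $O(n\log^3 n\log\log n)$ queries in expectation. For graphs of bounded treewidth we give a second algorithm, which makes $O(n\log n)$ queries in expectation. This is optimal.

The first result applies to planar graphs, graphs of bounded genus, disk graphs, and string graphs. The second applies to series-parallel graphs and $k$-outerplanar graphs. Its algorithm adapts the use of isolated sets and small covers in the partitioning oracle of Edelman {\it et al.}\ (RANDOM 2011).
\end{abstract}

\section{Introduction}

Distances in a network are often easier to measure than the network itself. The task of recovering a graph from few distances arises in the inference of evolutionary trees~\cite{Hein89} and in the discovery of communication networks~\cite{BEE06}. It is well understood when the metric of the graph resembles that of a tree. In this paper, we show that a near-linear number of distances is enough for a much wider family of graphs, which includes all planar graphs of bounded degree.

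\paragraph{Minors and Treewidth.}
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. It is a \emph{minor} of $G$ if deleting edges is allowed as well. A graph that excludes $H$ as a minor therefore also excludes it as an induced minor.

A \emph{tree decomposition} of $G$ is a tree whose nodes are labeled with sets of vertices, called \emph{bags}. The two ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The graph has \emph{treewidth} at most $h$ if it has a tree decomposition with bags of size at most $h+1$.

\paragraph{The Distance-Query Model.}
The input is a connected, undirected, unweighted graph $G=(V,E)$ with $n$ vertices and maximum degree at most $d$, where $d\ge 2$. An algorithm is given $V$. In one \emph{query} it names two vertices $u$ and $v$ and learns $\dist(u,v)$, the number of edges on a shortest path between them. It \emph{reconstructs} $G$ if it outputs exactly $E$. The cost of an algorithm is the number of queries it makes. A degree bound is necessary, since it takes $\Omega(n^2)$ queries to find one edge hidden between the leaves of a star.

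\paragraph{Reconstruction Algorithms.}
Mathieu and Zhou~\cite{MZ13} (see also~\cite{KMZ18}) show that $\tilde O(n^{3/2})$ queries suffice for constant $d$. Buraczewski and Gawrychowski~\cite{BuG26} improve this to $n^{4/3+o(1)}$. In the other direction, Bastide and Groenland~\cite{BG23} prove that randomized algorithms need $\Omega(dn\log_d n)$ queries in expectation, already for trees of maximum degree $d\ge3$.

The main open question in the area is whether a near-linear number of queries suffices. The answer is known to be positive for two easier tasks: verifying a given graph, and reconstructing with an oracle that returns entire shortest paths. For these, Kannan, Mathieu, and Zhou~\cite{KMZ15} obtain $n^{1+o(1)}$ queries in general and $\tilde O(n)$ queries for bounded treewidth. For reconstruction from distances, near-linear bounds are known for outerplanar graphs~\cite{MZ13}, random regular graphs~\cite{MZ23}, and classes with tree-like metrics~\cite{KMZ18,BG23,BG24,KN26}.

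\paragraph{Our Main Results.}
We answer the question for every class of graphs that excludes an induced minor.

\begin{theorem}\label{thm:minor}
There is a randomized algorithm that reconstructs every connected graph $G$ and has the following properties:
\begin{enumerate}
\item Its output is always correct, and it needs no information about $G$ other than $V$.
\item If $G$ has maximum degree at most $d$ and excludes a graph $H$ as an induced minor, then the expected number of queries is $O(d^4\cdot n\log^3 n\log\log n)$. The hidden constant depends only on $H$.
\end{enumerate}
\end{theorem}

For bounded treewidth we remove all but one of the logarithmic factors.

\begin{theorem}\label{thm:treewidth}
There is a randomized algorithm that, given $d$ and $h\ge1$, reconstructs every connected graph of maximum degree at most $d$ and treewidth at most $h$. Its output is always correct, its expected running time is polynomial, and the expected number of queries is $O(h^2d^3\cdot n\log n+hd^4\cdot n)$.
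\end{theorem}

Together with the lower bound of~\cite{BG23}, this shows that the query complexity is $\Theta(n\log n)$ for all fixed $d\ge3$ and $h\ge1$. We do not resolve the question for arbitrary bounded-degree graphs.

\paragraph{Applications.}
We list some classes to which the theorems apply. In all of them, $d$ is a constant.
\begin{itemize}
\item {\bf Minor-closed classes:} Theorem~\ref{thm:minor} gives $\tilde O(n)$ queries for planar graphs, for graphs on any fixed surface, and for every other proper minor-closed class. We are not aware of an earlier bound for planar graphs that is better than the bound for general graphs.

\item {\bf Geometric intersection graphs:} A string graph is an intersection graph of curves in the plane. Disk graphs, a standard model of wireless networks, are a special case. Even with bounded degree, these graphs can have arbitrarily large clique minors. However, they exclude as an induced minor the graph obtained from $K_5$ by subdividing every edge~\cite{Sinden66}. Hence they too can be reconstructed with $\tilde O(n)$ queries.

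\item {\bf Classes of bounded treewidth:} Theorem~\ref{thm:treewidth} improves the $\tilde O(n)$ bound of~\cite{MZ13} for outerplanar graphs to the optimal $O(n\log n)$. It extends this bound to series-parallel graphs and to $k$-outerplanar graphs for fixed $k$.

Bastide and Groenland~\cite{BG23} obtain $O(n\log n)$ queries for graphs without long induced cycles. Kaudan and Nayyeri~\cite{KN26}, improving on~\cite{BG24}, obtain the same bound for graphs of bounded treelength, that is, graphs with a tree decomposition whose bags have bounded diameter in $G$. With bounded degree such bags have bounded size, so both classes are covered by Theorem~\ref{thm:treewidth}. Those two algorithms are deterministic, whereas ours is randomized.
\end{itemize}

\subsection{Overview of Our Techniques}

Our algorithm for bounded treewidth draws on the partitioning oracle of Edelman, Hassidim, Nguyen, and Onak~\cite{EHNO11}, which exploits bounded treewidth without ever seeing a tree decomposition. It rests on two facts. First, most of the graph consists of sets that a few boundary vertices isolate from the rest. Second, a small boundary forces a small cover: a family of such sets through a common vertex is covered by a bounded number of its members. For Theorem~\ref{thm:treewidth} we use analogous facts with a different notion of cover. We do not use any of their lemmas directly.

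A vertex $s$ proves that $u$ and $v$ are not adjacent if its distances to them differ by at least $2$. We say that a set of vertices covers a family of pairs if it contains such a proof for each pair. These proofs are the basic tool of~\cite{MZ13,KMZ18,MZ23}. Suppose that $c$ unknown vertices isolate a set $P$ from a set $Q$. We show that a greedy procedure finds a cover of $P\times Q$ of size $2cd$, without finding the boundary. As in the search procedure of~\cite{EHNO11}, each failed attempt is charged to a new element of a small unknown set, here the set of neighbors of the boundary. Moreover, if a bounded-treewidth graph is partitioned into connected pieces, then all but linearly many pairs of pieces are isolated in this way. Repeatedly refining such a partition gives Theorem~\ref{thm:treewidth}.

A planar graph need not have small boundaries, so Theorem~\ref{thm:minor} requires more. Given any set $U$ of vertices, we use linear programming duality to place a ball around each vertex of $U$. Each ball reaches many other balls but properly overlaps few. We use the degree bound to conclude that no vertex is close to many balls. It follows that the contact graph of the balls is sparse and has a small separator. A random sample of $U$ of polylogarithmic size then covers all pairs across a slightly larger separator. The balls appear only in the analysis. The algorithm samples, splits $U$ into two slightly overlapping parts, and recurses.

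\paragraph{Note:}
Like~\cite{BuG26}, Theorem~\ref{thm:minor} counts only queries. Its algorithm computes balanced separators in an explicitly known auxiliary graph. At the end of Section~\ref{sec:alg-minor} we explain how to make it run in polynomial time with $O(\log^2 n)$ times as many queries.

\section{Definitions}

All distances are measured in $G$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two sets \emph{touch} if they intersect or are joined by an edge. Thus $H$ is an induced minor of $G$ exactly when $G$ has disjoint connected sets, one for each vertex of $H$, such that two of the sets touch if and only if the corresponding vertices are adjacent.

We write $\dot F$ for the graph obtained from $F$ by subdividing every edge once. Every graph $H$ with at most $t$ vertices is an induced minor of $\dot K_t$. To see this, keep only the vertices of $\dot K_t$ that correspond to vertices and edges of $H$, and contract each remaining subdivision vertex into a neighbor. In Theorem~\ref{thm:minor} we may therefore assume that $H=\dot K_t$ for some $t\ge3$.

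\begin{definition}
A vertex $s$ \emph{distinguishes} vertices $u$ and $v$ if $|\dist(s,u)-\dist(s,v)|\ge2$. For disjoint sets $P,Q\subseteq V$, a set $S$ is a \emph{cover} of $P\times Q$ if every pair in $P\times Q$ is distinguished by some vertex of $S$.
\end{definition}

No vertex distinguishes the ends of an edge. So if $P\times Q$ has a cover, then no edge joins $P$ and $Q$.

\begin{definition}
Let $U,S\subseteq V$ and $\gamma\in(0,1)$. A partition $(U_1,W,U_2)$ of $U$, with $W$ possibly empty, is an \emph{$(S,\gamma)$-split} if $|U_1|,|U_2|\le\frac23|U|$, $|W|\le\gamma|U|$, and $S$ is a cover of $U_1\times U_2$.
\end{definition}

\section{Small Covers in Graphs with an Excluded Induced Minor}

The next lemma is the main step towards Theorem~\ref{thm:minor}. It says that a small random sample splits any set of vertices. The set need not be connected, and shortest paths between its elements may leave it.

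\begin{lemma}\label{lem:split}
For every $t\ge3$ there is a constant $C_t$ for which the following holds. Let $G=(V,E)$ be a connected graph of maximum degree at most $d$ with no induced minor $\dot K_t$. Let $\gamma\in(0,1)$, let $U\subseteq V$, and let $k$ be an integer such that
$$\frac{C_t\, d^4\ln(8/\gamma)}{\gamma^2}\le k\le|U|.$$
If $S$ consists of $k$ independent uniformly random elements of $U$, then with probability at least $3/4$, the set $U$ has an $(S,\gamma)$-split.
\end{lemma}

The proof uses two published results. The second extends a theorem of Lee~\cite{Lee17} on region intersection graphs.

\begin{theorem}[Mader~\cite{Mader67}]\label{thm:mader}
For every $t$ there is $\rho_t\ge1$ such that every graph $F$ with no $K_t$ minor has at most $\rho_t|V(F)|$ edges.
\end{theorem}

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL24}]\label{thm:separator}
For every $t$ there is $\sigma_t\ge1$ with the following property. Let $J$ be a graph with $m\ge1$ edges and no induced minor $\dot K_t$. Then $V(J)$ has a partition $(Y_1,Z,Y_2)$ such that $|Y_1|,|Y_2|\le\frac23|V(J)|$, $|Z|\le\sigma_t\sqrt m$, and no edge joins $Y_1$ and $Y_2$.
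\end{theorem}

For the rest of this section, fix $G$ and $U$ as in Lemma~\ref{lem:split} and let $N=|U|$. Let $b$ be a real number with $1\le b\le N-1$. We choose its value in Section~\ref{sec:proof-split}.

\subsection{A Balanced Packing of Balls}

We assign to each $x\in U$ a real \emph{radius} $r(x)$, which may be negative. For distinct $x,y\in U$, let
$$\gap(x,y)=\dist(x,y)-r(x)-r(y).$$
The radii are the dual variables of a matching problem. Reading such variables as radii is a classical idea; see, for example,~\cite{Eppstein18}.

\begin{lemma}\label{lem:radii}
There are radii $r:U\to\mathbb R$ and weights $w(x,y)=w(y,x)\in[0,1]$, for distinct $x,y\in U$, with the following properties:
\begin{enumerate}
\item For all $x\in U$, $\sum_{y\ne x}w(x,y)=b$.
\item If $w(x,y)>0$, then $\gap(x,y)\le0$.
\item For all $x\in U$, at most $b$ vertices $y\in U\setminus\{x\}$ satisfy $\gap(x,y)<0$.
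\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear program with a variable $w(x,y)\in[0,1]$ for each unordered pair, the equations of Claim~1 as constraints, and the objective of minimizing $\sum w(x,y)\dist(x,y)$. It is feasible, since all variables can be set to $b/(N-1)$. Let $w$ be an optimal solution, and let $r(x)$ be the multiplier of the equation for $x$ in an optimal dual solution. The reduced cost of the variable $w(x,y)$ is $\gap(x,y)$. By complementary slackness, $\gap(x,y)>0$ implies $w(x,y)=0$, and $\gap(x,y)<0$ implies $w(x,y)=1$. The first implication is Claim~2. The second, together with Claim~1, gives Claim~3.
\end{proof}

Fix such $r$ and $w$. For $x\in U$ and $z\in V$, define $\phi_x(z)=\dist(x,z)-r(x)$. The function $\phi_x$ changes by at most $1$ along an edge. For distinct $x,y\in U$, the triangle inequality gives
\begin{equation}\label{eq:gap}
\gap(x,y)\le\phi_x(z)+\phi_y(z),
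\end{equation}
with equality when $z$ lies on a shortest path from $x$ to $y$.

We next show that no vertex is close to many balls. The reason is that a ball can approach a vertex only through one of its $d$ neighbors.

\begin{lemma}\label{lem:ply}
For every $z\in V$ and every integer $j\ge0$, at most $3bd^j$ vertices $x\in U$ satisfy $\phi_x(z)<j$.
\end{lemma}

\begin{proof}
We prove the stronger bound $(b+2)d^j-1$ by induction on $j$. For $j=0$, any two of the vertices in question have a negative gap by~\eqref{eq:gap}. By Claim~3 of Lemma~\ref{lem:radii}, there are at most $b+1$ of them.

Now let $j>0$. If $x\ne z$ and $\phi_x(z)<j$, then the neighbor $z'$ of $z$ on a shortest path to $x$ satisfies $\phi_x(z')<j-1$. The number of vertices $x$ is therefore at most $1+d\bigl((b+2)d^{j-1}-1\bigr)\le(b+2)d^j-1$, since $d\ge2$.
\end{proof}

\subsection{Some Properties of the Contact Graph}

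\begin{definition}
The \emph{region} of $x\in U$ is $R_x=\{x\}\cup\{z\in V:\phi_x(z)\le1/2\}$. The \emph{contact graph} $J$ has vertex set $U$, and distinct $x$ and $y$ are adjacent in $J$ if $R_x$ and $R_y$ touch.
\end{definition}

Each region is a ball around its center, so it is connected. We need three properties of $J$.

\begin{lemma}\label{lem:near}
If $\gap(x,y)\le1$, then $x$ and $y$ are adjacent in $J$.
\end{lemma}

\begin{proof}
Follow a shortest path from $x$ to $y$. If it never leaves $R_x$, then $y\in R_x\cap R_y$. Otherwise, let $z$ be its first vertex outside $R_x$. Then $\phi_x(z)>1/2$, so $\phi_y(z)=\gap(x,y)-\phi_x(z)<1/2$. Thus $z$ belongs to $R_y$ and has a neighbor in $R_x$.
\end{proof}

\begin{lemma}\label{lem:contact-minor}
The graph $J$ has no induced minor $\dot K_t$.
\end{lemma}

\begin{proof}
Suppose that it has one. Replace each of the corresponding connected sets in $J$ by the union of the regions of its elements. This gives connected sets $A_i$ and $B_{ij}$ in $G$, for the original vertices and the subdivision vertices of $\dot K_t$, respectively. The set $B_{ij}$ touches $A_i$ and $A_j$, and no other two of the sets touch. The only defect is that $B_{ij}$ may intersect $A_i$ or $A_j$.

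Take a shortest path from $A_i$ to $A_j$ inside the connected set $A_i\cup B_{ij}\cup A_j$, and let $B'_{ij}$ be the set of its internal vertices. Since $A_i$ and $A_j$ do not touch, $B'_{ij}$ is non-empty. It is connected, lies in $B_{ij}\setminus(A_i\cup A_j)$, and touches both $A_i$ and $A_j$. The sets $A_i$ and $B'_{ij}$ show that $\dot K_t$ is an induced minor of $G$, a contradiction.
\end{proof}

The proof of the third property uses the sampling method of Clarkson and Shor~\cite{CS89}. Bousquet {\it et al.}~\cite{BCE21} prove a related edge bound for intersection graphs of balls in minor-free graphs.

\begin{lemma}\label{lem:contact-sparse}
The graph $J$ has at most $55\rho_t d^4 bN$ edges.
\end{lemma}

\begin{proof}
Call $x\in U$ \emph{small} if $r(x)\le1/2$. The region of a small vertex $x$ lies within distance $1$ of $x$. So if $y$ is adjacent to $x$ in $J$, then $R_y$ contains a vertex within distance $2$ of $x$. This means that $\dist(x,y)\le2$ or $\phi_y(x)<3$. By Lemma~\ref{lem:ply}, the degree of $x$ in $J$ is at most $d^2+3bd^3\le4bd^3$. Hence at most $4bd^3N$ edges have a small end. By Lemma~\ref{lem:radii}, at most $bN/2$ edges have a negative gap.

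Let $\mathcal E$ be the set of the remaining edges of $J$. If $x$ is not small, then $\phi_x\le1/2$ on all of $R_x$. Every $\{x,y\}\in\mathcal E$ therefore satisfies $0\le\gap(x,y)\le2$.

For a vertex $x$ that is not small, define its \emph{core} as $A_x=\{z:\phi_x(z)<-1/2\}$. This is a ball that contains $x$. If two cores $A_x$ and $A_y$ touch, then $\gap(x,y)<0$.

For each $\{x,y\}\in\mathcal E$, fix a shortest path from $x$ to $y$. The core $A_x$ contains a prefix of the path, the core $A_y$ contains a suffix, and the two cores do not touch. The other vertices of the path thus form a non-empty subpath $B_{xy}$ that touches both cores. We call it the \emph{bridge} of the edge. On the bridge, $\phi_x$ and $\phi_y$ are at least $-1/2$ and their sum is at most $2$, so both lie in $[-1/2,5/2]$. Since $\phi_x$ grows by $1$ with each step along the path, $|B_{xy}|\le4$.

We say that $s\in U\setminus\{x,y\}$ is a \emph{rival} of $\{x,y\}$ if at least one of the following holds:
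\begin{itemize}
\item $\gap(s,x)<0$ or $\gap(s,y)<0$;
\item $\phi_s(z)<4$ for some $z\in B_{xy}$.
\end{itemize}
By Lemmas~\ref{lem:radii} and~\ref{lem:ply}, an edge has at most $2b+12bd^4\le13bd^4$ rivals.

Form a set $T$ by including each vertex of $U$ independently with probability $p=1/(26bd^4)$. Call an edge of $\mathcal E$ \emph{clean} if $T$ contains both its ends and none of its rivals. Each edge is clean with probability at least $p^2(1-13bd^4p)=p^2/2$. Let $F$ be the graph formed by the clean edges and their ends. The cores of its vertices and the bridges of its edges have the following properties:
\begin{enumerate}
\item \emph{Two cores do not touch.} Let $x$ and $s$ be distinct vertices of $F$, and let $\{x,y\}$ be a clean edge. Either $s=y$, or $s$ is not a rival of this edge. In both cases, $\gap(s,x)\ge0$.
\item \emph{A bridge $B_{xy}$ does not touch a core $A_s$ with $s\notin\{x,y\}$.} Otherwise, $\phi_s<1/2$ at some vertex of $B_{xy}$, and $s$ would be a rival of $\{x,y\}$.
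\item \emph{Two bridges do not touch.} Suppose that $B_{xy}$ touches the bridge of another clean edge, and let $s\notin\{x,y\}$ be an end of that edge. Since $\phi_s\le5/2$ on the latter bridge, $\phi_s\le7/2$ at some vertex of $B_{xy}$. Again $s$ would be a rival of $\{x,y\}$.
\end{enumerate}
Hence $\dot F$ is an induced minor of $G$.

It follows that $F$ has no $K_t$ minor. Indeed, suppose that $F$ has $t$ disjoint trees with an edge between every two of them. In $\dot F$, keep only the subdivided trees and one subdivided edge for every two trees. Contracting the subdivided trees gives $\dot K_t$ as an induced minor of $\dot F$, and thus of $G$.

By Theorem~\ref{thm:mader}, $F$ has at most $\rho_t|T|$ edges. Taking expectations, we get $|\mathcal E|\,p^2/2\le\rho_t pN$, that is, $|\mathcal E|\le52\rho_t d^4bN$. Altogether, $J$ has at most $(4d^3+1/2+52\rho_td^4)\,bN\le55\rho_td^4bN$ edges.
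\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:proof-split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We set
$$C_t=4000\,\sigma_t^2\rho_t\qquad\mbox{and}\qquad b=\frac{\gamma^2N}{2000\,\sigma_t^2\rho_td^4}.$$
The assumption on $k$ gives $kb/(2N)\ge\ln(8/\gamma)$. Since $k\le N$, this implies $b\ge1$. Clearly also $b\le N-1$.

Call $y$ a \emph{partner} of $x$ if $w(x,y)>0$. Partners have gap at most $0$, so they are adjacent in $J$ by Lemma~\ref{lem:near}. In particular, $J$ has an edge. By Lemma~\ref{lem:contact-minor}, we can apply Theorem~\ref{thm:separator} to $J$. Let $(Y_1,Z,Y_2)$ be the resulting partition of $U$. Lemma~\ref{lem:contact-sparse} yields
$$|Z|\le\sigma_t\sqrt{55\rho_td^4bN}=\gamma N\sqrt{55/2000}\le\gamma N/6.$$

We enlarge $Z$ by two kinds of vertices.
\begin{itemize}
\item A vertex $x$ is \emph{poor} if $\sum_{y\in Z\setminus\{x\}}w(x,y)>b/2$. Over all $x\in U$, these sums add up to $b|Z|$. So there are at most $2|Z|\le\gamma N/3$ poor vertices.
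\item A vertex $x$ is \emph{missed} if it is not poor and $S\setminus Z$ contains none of its partners. Since weights are at most $1$, a vertex that is not poor has at least $b/2$ partners outside $Z$. It is therefore missed with probability at most $e^{-kb/(2N)}\le\gamma/8$. By Markov's inequality, with probability at least $3/4$, at most $\gamma N/2$ vertices are missed.
\end{itemize}
Let $W$ consist of $Z$, the poor vertices, and the missed vertices, and let $U_i=Y_i\setminus W$. Then $|U_i|\le\frac23N$, and with probability at least $3/4$ we have $|W|\le\gamma N$.

It remains to check that $S$ covers $U_1\times U_2$. Let $x\in U_1$ and $y\in U_2$. By symmetry, we may assume that $r(x)\le r(y)$. The vertex $x$ has a partner $s\in S\setminus Z$. As $s$ is adjacent to $x$ in $J$, it lies in $Y_1$. Hence $s\ne y$ and $s$ is not adjacent to $y$ in $J$, so $\gap(s,y)>1$ by Lemma~\ref{lem:near}. We obtain
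$$\dist(s,y)>r(s)+r(y)+1\ge r(s)+r(x)+1\ge\dist(s,x)+1.$$
Distances are integers, so $s$ distinguishes $x$ and $y$.
\end{proof}

\section{Isolated Pairs of Pieces}

This section provides the tools for Theorem~\ref{thm:treewidth}. We show how to find a small cover for two sets with a small boundary between them, prove that such pairs are the rule in bounded-treewidth graphs, and explain how to divide an unknown graph into connected pieces.

\subsection{Finding a Small Cover of an Isolated Pair}

\begin{definition}
Disjoint non-empty sets $P,Q\subseteq V$ are \emph{$c$-isolated} if there is a set $X\subseteq V\setminus(P\cup Q)$ of at most $c$ vertices that meets every path from $P$ to $Q$.
\end{definition}

When $X$ is known, the distances from $X$ and its neighbors certify that no edge crosses $X$; this is used for verification in~\cite{KMZ15}. The procedure \findcover{} (Algorithm~\ref{alg:cover}) needs no knowledge of $X$.

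\begin{algorithm}[ht]
\caption{Procedure \findcover($P$,$Q$,$c$)}
\label{alg:cover}
$S:=\emptyset$\;
\For{$i:=1$ \KwTo $cd$}{
  \If{\rm some $(u,v)\in P\times Q$ is not distinguished by any vertex of $S$}{
    Query the distances from $u$ and $v$ to all vertices of $P\cup Q$\;
    $S:=S\cup\{u,v\}$\;
  }
}
\Return {\it success} if $S$ is a cover of $P\times Q$, and {\it failure} otherwise\;
\end{algorithm}

\begin{lemma}\label{lem:cover}
The procedure \findcover$(P,Q,c)$ makes at most $2cd(|P|+|Q|)$ queries. It fails if an edge joins $P$ and $Q$, and it succeeds if $P$ and $Q$ are $c$-isolated.
\end{lemma}

\begin{proof}
Only the last claim needs an argument. Let $X$ be a set as in the definition. It is non-empty, because $G$ is connected. For each $u\in P\cup Q$, let $a(u)$ be the distance from $u$ to $X$, and fix a shortest path from $u$ to $X$. The last vertex of this path outside $X$ is the \emph{gate} of $u$. It lies in the same component of $G-X$ as $u$, at distance $a(u)-1$ from $u$. Every gate has a neighbor in $X$, so there are at most $cd$ gates.

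Consider a pair $(u,v)$ chosen by the procedure, and assume by symmetry that $a(u)\le a(v)$. Suppose that some vertex $s$ already in $S$ has the same gate as $u$. Going through the gate shows that $\dist(s,u)\le a(s)+a(u)-2$. On the other hand, $s$ lies in the component of $u$ in $G-X$, so every path from $s$ to $v$ meets $X$. Hence
$$\dist(s,v)\ge a(s)+a(v)\ge\dist(s,u)+2,$$
which contradicts the choice of $(u,v)$.

Each chosen pair thus adds to $S$ a vertex with a new gate. Once $cd$ pairs have been chosen, no undistinguished pair can exist. If fewer are chosen, then $S$ became a cover earlier.
\end{proof}

\subsection{Counting Pairs That Are Not Isolated}

\begin{lemma}\label{lem:few-pairs}
Let $G$ have treewidth at most $h$, and let $\mathcal P$ be a partition of $V$ into connected sets. All but at most $h|\mathcal P|$ unordered pairs of distinct sets in $\mathcal P$ are $(h+1)$-isolated.
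\end{lemma}

\begin{proof}
Fix a tree decomposition with bags of size at most $h+1$. For $P\in\mathcal P$, the nodes whose bags meet $P$ form a subtree $T_P$, because $P$ is connected. Consider the graph on $\mathcal P$ in which $P$ and $Q$ are adjacent when $T_P$ and $T_Q$ share a node. Replacing every vertex in every bag by the set of $\mathcal P$ that contains it shows that this graph has treewidth at most $h$. It therefore has at most $h|\mathcal P|$ edges.

Suppose now that $T_P$ and $T_Q$ are disjoint. Let $(\alpha,\beta)$ be the first edge of the shortest path from $T_P$ to $T_Q$ in the tree, and let $X$ be the intersection of the bags of $\alpha$ and $\beta$. Since $\beta\notin T_P$ and $\alpha\notin T_Q$, the set $X$ is disjoint from $P\cup Q$. The two subtrees lie on different sides of the edge, so $X$ meets every path from $P$ to $Q$.
\end{proof}

\subsection{Dividing a Piece}

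Fix a vertex $v_0$ and let $\depth(v)=\dist(v_0,v)$. We assume that all depths are known, which costs $n$ queries. A path is \emph{descending} if the depth grows by $1$ with each step. We say that $v$ is a \emph{descendant} of $u$ if there is a descending path from $u$ to $v$, possibly of length $0$. This holds exactly when $\dist(u,v)=\depth(v)-\depth(u)$, so it can be checked with one query. A descendant of $u$ that is adjacent to $u$ is a \emph{child} of $u$.

\begin{definition}
A set $P\subseteq V$ is a \emph{piece} if it has the following properties:
\begin{enumerate}
\item All vertices of $P$ are descendants of one vertex of $P$, called its \emph{top}.
\item Every descending path with both ends in $P$ is contained in $P$.
\end{enumerate}
For $z\in P$, we write $P_z$ for the set of descendants of $z$ in $P$.
\end{definition}

Every piece is connected, and $V$ is a piece. If $z\in P$ is not the top of a piece $P$, then $P_z$ and $P\setminus P_z$ are both pieces. Their tops are $z$ and the top of $P$. The second property is inherited, because a descending path in $P$ that enters $P_z$ never leaves it.

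The procedure \dividepiece{} (Algorithm~\ref{alg:divide}) finds a vertex $z$ for which both parts are large. It first examines a sparse subset of the piece and then walks from the best vertex found, as in Aldous's method for local search~\cite{Aldous83}.

\begin{algorithm}[ht]
\caption{Procedure \dividepiece($P$)}
\label{alg:divide}
$N:=|P|$, \ $q:=\lceil\sqrt N\,\rceil$\;
Choose a uniformly random $q$-element subset $R$ of $P$; call $y\in P$ \emph{heavy} if $|P_y\cap R|>q/2$\;
Among the $q$ classes of $P$ by depth modulo $q$, let $L$ be a smallest one\;
Let $y$ be a deepest heavy vertex in $L\cup\{\mbox{top of }P\}$\;
\While{\rm $y$ has a heavy child in $P$}{replace $y$ by such a child\;}
Let $z$ be a child of $y$ in $P$ that maximizes $|P_z\cap R|$, and compute $P_z$\;
If $N/(8d)\le|P_z|\le3N/4$, return $P_z$ and $P\setminus P_z$; otherwise start again\;
\end{algorithm}

\begin{lemma}\label{lem:divide}
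Let $C_0=72^3$, and let $P$ be a piece with $N\ge C_0d^3$ vertices. The procedure \dividepiece{} partitions $P$ into two pieces with at least $N/(8d)$ vertices each. The expected number of queries is $O(dN)$.
\end{lemma}

\begin{proof}
We first bound the cost of one attempt. Computing $|P_y\cap R|$ for one vertex $y$ takes $q$ queries. The top is heavy and $|L|\le N/q$, so the initial $y$ exists and is found with at most $N$ queries. The loop makes fewer than $q$ moves, since within $q$ moves it would reach a deeper heavy vertex of $L$. We find the children of $y$ by querying $y$ against all vertices of $P$ of the next depth. Each depth is used once, so this costs at most $N$ queries in total. Evaluating the children costs at most $q\cdot d\cdot q\le4dN$ queries, and computing $P_z$ costs $N$. An attempt thus takes $O(dN)$ queries.

When the loop ends, $y$ is heavy and none of its children in $P$ is. Every vertex of $P_y\setminus\{y\}$ is a descendant of a child of $y$ in $P$. Since $q\ge4$, the vertex $z$ exists and satisfies
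$$\frac q{4d}\le\frac{q/2-1}{d}\le|P_z\cap R|\le\frac q2.$$
So the attempt can fail only if one of the following holds for some $v\in P$:
\begin{itemize}
\item $|P_v|>3N/4$ and $|P_v\cap R|\le q/2$;
\item $|P_v|<N/(8d)$ and $|P_v\cap R|\ge q/(4d)$.
\end{itemize}
Chernoff bounds remain valid for sampling without replacement~\cite{Hoeffding63}. For a fixed $v$, they bound the probabilities of these events by $e^{-q/8}$ and $e^{-q/(24d)}$, and at most one of the two is possible. The assumption on $N$ gives $q/(24d)\ge3N^{1/6}\ge\ln(2N)$. By the union bound, an attempt fails with probability at most $1/2$.

Finally, a successful attempt returns parts of sizes at least $N/(8d)$ and $N/4$.
\end{proof}

\section{The Reconstruction Algorithms (Proofs of Theorems~\ref{thm:minor} and~\ref{thm:treewidth})}

\subsection{Graphs with an Excluded Induced Minor}\label{sec:alg-minor}

\begin{algorithm}[ht]
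\caption{\reconstruct($U$)}
\label{alg:minor}
\For{$k:=1,2,4,8,\ldots$}{
  \If{$k\ge|U|$}{Query all pairs in $U$ and return those at distance $1$\;}
  Let $S$ consist of $k$ independent uniformly random elements of $U$\;
  Query all pairs in $S\times U$\;
  \If{\rm $U$ has an $(S,\gamma)$-split $(U_1,W,U_2)$}{
    \Return $\mbox{\reconstruct}(U_1\cup W)\cup\mbox{\reconstruct}(U_2\cup W)$\;
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Assume that $n\ge2$ and set $\gamma=1/(12\log_2n)$. We run \reconstruct$(V)$, given as Algorithm~\ref{alg:minor}. Whether a partition is an $(S,\gamma)$-split depends only on the distances between $S$ and $U$, so the search for a split requires no further queries.

The two sets in a recursive step have size at most $(2/3+\gamma)|U|\le\frac34|U|$. Hence the algorithm terminates on every graph, and the recursion has depth at most $\log_{4/3}n\le3\log_2n$. No edge joins $U_1$ and $U_2$, so every edge inside $U$ lies inside $U_1\cup W$ or inside $U_2\cup W$. By induction, \reconstruct$(U)$ returns exactly the edges with both ends in $U$. This proves Claim~1.

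For Claim~2, suppose that $G$ has no induced minor $\dot K_t$. Let $k_0$ be the least power of two that is at least $C_td^4\gamma^{-2}\ln(8/\gamma)$. Then $k_0=O(d^4\log^2n\log\log n)$.

Consider one call, and condition on its set $U$. The iteration with parameter $k$ makes at most $k|U|$ queries outside recursive calls. If $k\ge k_0$, then by Lemma~\ref{lem:split} it is the last iteration with probability at least $3/4$, regardless of the earlier ones. The expected number of queries made by the call itself is therefore at most
$$|U|\cdot\Bigl(k_0+\sum_{i\ge0}4^{-i}\cdot2^ik_0\Bigr)=3k_0|U|.$$

The sizes of the two sets in a recursive step add up to at most $(1+\gamma)|U|$. So at each depth of the recursion, the sets have total size at most $(1+\gamma)^{3\log_2n}\,n\le e^{1/4}n$. Summing over all depths, the expected number of queries is $O(k_0\,n\log n)=O(d^4\,n\log^3n\log\log n)$.
\end{proof}

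To obtain polynomial running time, note that an $(S,\gamma)$-split is a balanced vertex separator in the graph on $U$ whose edges are the pairs not distinguished by $S$. If that graph has a separator of size $z$ with sides of size at most $\frac23|U|$, then the algorithm of Leighton and Rao~\cite{LR99} finds in polynomial time a separator of size $O(z\log n)$ with sides of size at most $\frac34|U|$. We accept its output whenever the separator has at most $\gamma|U|$ vertices. The sets now shrink by a factor of $5/6$ in each step. The analysis above applies, with $\gamma/\Theta(\log n)$ in place of $\gamma$ in Lemma~\ref{lem:split}. This multiplies $k_0$ by $O(\log^2n)$.

\subsection{Graphs of Bounded Treewidth}

\begin{algorithm}[ht]
\caption{\texttt{Reconstruct-Treewidth}($d$,$h$)}
\label{alg:treewidth}
Pick a vertex $v_0$ and query the depths of all vertices\;
$\mathcal P:=\{V\}$, \ $\mathcal L:=\emptyset$, \ $m:=n$\;
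\While{$m\ge2C_0d^3$}{
  $m:=m/2$, \ $\mathcal P':=\mathcal P$, \ $\mathcal L':=\emptyset$\;
  \While{\rm some $P\in\mathcal P'$ has more than $m$ vertices}{
    Replace $P$ in $\mathcal P'$ by the two pieces returned by \dividepiece($P$)\;
  }
  \ForEach{\rm pair of distinct $P,Q\in\mathcal P'$ whose parents in $\mathcal P$ are equal or form a pair in $\mathcal L$}{
    Add $\{P,Q\}$ to $\mathcal L'$ if \findcover($P$,$Q$,$h+1$) fails\;
  }
  $\mathcal P:=\mathcal P'$, \ $\mathcal L:=\mathcal L'$\;
}
Query all pairs of vertices inside each $P\in\mathcal P$, and all of $P\times Q$ for each $\{P,Q\}\in\mathcal L$\;
\Return the pairs found to be at distance $1$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
We use Algorithm~\ref{alg:treewidth}. In it, the \emph{parent} of a piece of $\mathcal P'$ is the piece of $\mathcal P$ that contains it. We call an iteration of the outer loop a \emph{phase}. The following statements hold at the start and after every phase:
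\begin{enumerate}
\item $\mathcal P$ is a partition of $V$ into pieces with sizes between $m/(8d)$ and $m$. In particular, $|\mathcal P|\le8dn/m$.
\item Every edge of $G$ lies inside a piece of $\mathcal P$ or joins two pieces that form a pair in $\mathcal L$.
\item $|\mathcal L|\le h|\mathcal P|$.
\end{enumerate}
All three are clear at the start. The first is preserved by Lemma~\ref{lem:divide}, since only pieces with more than $m\ge C_0d^3$ vertices are divided. For the second, suppose that an edge joins distinct pieces $P,Q\in\mathcal P'$. Their parents are equal or form a pair in $\mathcal L$, so \findcover{} is run on $P$ and $Q$, and it fails by Lemma~\ref{lem:cover}. For the third, Lemma~\ref{lem:cover} shows that no pair in $\mathcal L'$ is $(h+1)$-isolated, and Lemma~\ref{lem:few-pairs} bounds the number of such pairs. The second statement implies that the output is exactly $E$.

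We now count the queries. In a phase, $m$ denotes the value after halving, so the parents have at most $2m$ vertices each and there are at most $4dn/m$ of them.
\begin{itemize}
\item A phase calls \dividepiece{} at most $8dn/m$ times, on pieces with at most $2m$ vertices. By Lemma~\ref{lem:divide}, this takes $O(d^2n)$ queries in expectation.

\item A phase considers at most $(h+1)\cdot4dn/m$ pairs of parents, including those in which the two parents are equal. Each parent contains at most $16d$ pieces of $\mathcal P'$. For one pair of parents, the sum of $|P|+|Q|$ over all calls to \findcover{} is therefore at most $16d\cdot4m$. By Lemma~\ref{lem:cover}, the calls in the phase make at most
$$\frac{4(h+1)dn}{m}\cdot64dm\cdot2(h+1)d=O(h^2d^3n)$$
queries.

\item After the last phase, $m<2C_0d^3$. The final step makes at most $(|\mathcal P|+|\mathcal L|)\,m^2\le8(h+1)dnm=O(hd^4n)$ queries.
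\end{itemize}
There are at most $\log_2n$ phases, so the expected number of queries is $O(h^2d^3\,n\log n+hd^4n)$. Each call to \findcover{} and each attempt of \dividepiece{} takes polynomial time, so the expected running time is polynomial.
\end{proof}

\begin{thebibliography}{EHNO11}

\bibitem[Ald83]{Aldous83}
D.~Aldous.
Minimization algorithms and random walk on the $d$-cube.
{\em Annals of Probability}, 11(2), 1983.

\bibitem[BG23]{BG23}
P.~Bastide and C.~Groenland.
Optimal distance query reconstruction for graphs without long induced cycles.
arXiv:2306.05979, 2023.

\bibitem[BG24]{BG24}
P.~Bastide and C.~Groenland.
Quasi-linear distance query reconstruction for graphs of bounded treelength.
In {\em IPEC}, 2024.

\bibitem[BEE$^+$06]{BEE06}
Z.~Beerliova, F.~Eberhard, T.~Erlebach, A.~Hall, M.~Hoffmann, M.~Mihal\'ak, and L.~S. Ram.
Network discovery and verification.
{\em IEEE Journal on Selected Areas in Communications}, 24(12), 2006.

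\bibitem[BCE$^+$21]{BCE21}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot.
Packing and covering balls in graphs excluding a minor.
{\em Combinatorica}, 41, 2021.

\bibitem[BuG26]{BuG26}
A.~Buraczewski and P.~Gawrychowski.
Better bounds for graph reconstruction.
arXiv:2611.12619, 2026.

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
{\em Discrete \& Computational Geometry}, 4, 1989.

\bibitem[EHNO11]{EHNO11}
A.~Edelman, A.~Hassidim, H.~N. Nguyen, and K.~Onak.
An efficient partitioning oracle for bounded-treewidth graphs.
In {\em APPROX-RANDOM}, pages 530--541, 2011.

\bibitem[Epp17]{Eppstein18}
D.~Eppstein.
Maximizing the sum of radii of disjoint balls or disks.
{\em Journal of Computational Geometry}, 8(1), 2017.

\bibitem[Hei89]{Hein89}
J.~J. Hein.
An optimal algorithm to reconstruct trees from additive distance data.
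{\em Bulletin of Mathematical Biology}, 51(5), 1989.

\bibitem[Hoe63]{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58, 1963.

\bibitem[KMZ15]{KMZ15}
S.~Kannan, C.~Mathieu, and H.~Zhou.
Near-linear query complexity for graph inference.
In {\em ICALP}, 2015.

\bibitem[KMZ18]{KMZ18}
S.~Kannan, C.~Mathieu, and H.~Zhou.
Graph reconstruction and verification.
{\em ACM Transactions on Algorithms}, 14(4), 2018.

\bibitem[KN26]{KN26}
C.~Kaudan and A.~Nayyeri.
Reconstructing bounded treelength graphs with linearithmic shortest path distance queries.
arXiv:2603.10432, 2026.

\bibitem[KL24]{KL24}
T.~Korhonen and D.~Lokshtanov.
Induced-minor-free graphs: Separators, subexponential algorithms, and improved hardness results.
In {\em SODA}, 2024.

\bibitem[Lee17]{Lee17}
J.~R. Lee.
Separators in region intersection graphs.
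In {\em ITCS}, 2017.

\bibitem[LR99]{LR99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
{\em Journal of the ACM}, 46(6), 1999.

\bibitem[Mad67]{Mader67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
{\em Mathematische Annalen}, 174, 1967.

\bibitem[MZ13]{MZ13}
C.~Mathieu and H.~Zhou.
Graph reconstruction via distance oracles.
In {\em ICALP}, 2013.

\bibitem[MZ23]{MZ23}
C.~Mathieu and H.~Zhou.
A simple algorithm for graph reconstruction.
{\em Random Structures \& Algorithms}, 63(2), 2023.

\bibitem[Sin66]{Sinden66}
F.~W. Sinden.
Topology of thin film RC circuits.
{\em Bell System Technical Journal}, 45(9), 1966.

\end{thebibliography}

\end{document}
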